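\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cNi}{\mathcal{N}i}
\newcommand{\cNa}{\mathcal{N}a}

\title{Cardinalities of affine avoiders and the total number of independent sets in hypergraphs}
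\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the possible sizes of subsets of $\ff_2^n$ that meet no $k$-dimensional affine subspace in exactly $t$ points. We prove the conjecture of Kov\'acs and Nagy that only $o(2^n)$ sizes occur, for all fixed $k$ and $t$. In fact, every density which is not a dyadic rational forces all intersection sizes. We also answer their question on independent sets in hypergraphs: for every $r\ge3$, the total number of independent sets takes $\Theta(2^{n-\lambda_r(n)})$ values on $n$-vertex hypergraphs of rank at most $r$, and also on $r$-uniform ones. Here $\lambda_3=\log^*$, $\lambda_4=\log^{**},\dots$ is the inverse Ackermann hierarchy. As an application, no primitive recursive function bounds the rate of convergence in the conjecture for all $k$.
\end{abstract}

\section{Introduction}

A \textit{$k$-flat} of $\ff_2^n$ is a $k$-dimensional affine subspace. A set $S\subseteq\ff_2^n$ is a \textit{$[k,t]$-avoider} if no $k$-flat contains exactly $t$ points of $S$. For $t=0$ these are the affine blocking sets, while for $t=2^k$ they are the sets containing no $k$-flat, the binary relatives of cap sets.

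In these two classical cases one asks for the extremal size of an avoider. For other values of $t$, both $\emptyset$ and $\ff_2^n$ are avoiders, and the natural object is the set of all attainable sizes. Its study was initiated by Kov\'acs and Nagy \cite{KN1}, as an analogue of a problem of Erd\H{o}s, F\"uredi, Rothschild and S\'os \cite{EFRS} on induced subgraphs of given sizes.

\begin{definition}
$\cNa(n;k,t):=\bigl|\{|S|: S\subseteq\ff_2^n\text{ is a $[k,t]$-avoider}\}\bigr|$.
\end{definition}

\begin{conjecture}[Kov\'acs, Nagy \cite{KN1}]\label{conj}
For all fixed $k\ge1$ and $0\le t\le2^k$, we have $\cNa(n;k,t)=o(2^n)$.
\end{conjecture}

The conjecture was proved in \cite{KN1} for $k\le2$ and for $t\in\{0,2^{k-1},2^k\}$. The first open case, $(k,t)=(3,1)$, was studied by Kov\'acs \cite{Kov}, who observed that avoiders can be built from independent sets. A set of vertices of a hypergraph $H$ is \textit{independent} if it contains no edge, and $i(H)$ denotes the number of such sets. The \textit{rank} of $H$ is the largest size of an edge. Every $n$-vertex hypergraph of rank at most $k-1$ yields a $[k,1]$-avoider of size $2^n-i(H)$. Thus Conjecture \ref{conj} can only hold if $i(H)$ misses almost all integers up to $2^n$.

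For graphs, Erd\H{o}s and Ern\'e \cite{EE} showed (in terms of cliques) that $i(G)$ takes at least $2^{n-6n^{5/6}}$ and at most $o(2^nn^{-0.4})$ values. Kov\'acs and Nagy \cite{KN2} improved the lower bound to $2^{n-2^{(1+o(1))\sqrt{\log n}}}$ for infinitely many $n$, and Neve, Pokrovskiy and Shapiro \cite{NPS} improved it to $2^{n-O(\log^3n)}$. The following question was raised in \cite{KN2}.

\begin{problem}\label{prob}
Determine the number $\cNi_r(n)$ of values of $i(H)$ on $n$-vertex hypergraphs of rank at most $r$, and the corresponding number $\cNi^{\,u}_r(n)$ for $r$-uniform hypergraphs.
\end{problem}

Let $\lambda_r$ be the $r$-th function of the inverse Ackermann hierarchy (see Subsection \ref{sub:ack}). So $\lambda_2=\lceil\log\rceil$, $\lambda_3=\log^*$, and $\lambda_{r+1}(n)$ counts the applications of $\lambda_r$ needed to bring $n$ down to $1$. Our main result says that Conjecture \ref{conj} is true, but only just.

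\begin{theorem}\label{thm:main}
For all fixed $k\ge1$ and $0\le t\le 2^k$, we have
$$\cNa(n;k,t)=o(2^n),$$
while if $r\ge3$ and $0<\min(t,2^k-t)<2^{k-r}$, then
$$\cNa(n;k,t)=\Omega\bigl(2^{n-\lambda_r(n)}\bigr).$$
\end{theorem}

For instance, $[4,1]$-avoiders attain $\Omega(2^{n-\log^*n})$ sizes. Behind the upper bound is a description of the densities that force every intersection size. Recall that a \textit{dyadic rational} is a number $a/2^j$ with $a,j\in\zz$.

\begin{theorem}\label{thm:density}
Let $k\ge1$, and suppose that $\alpha\in[0,1]$ is not a dyadic rational. Then there are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $S\subseteq\ff_2^n$ satisfies $\bigl||S|/2^n-\alpha\bigr|<\delta$, then for every $0\le t\le2^k$, at least a $\delta$-proportion of the $k$-flats meet $S$ in exactly $t$ points.
\end{theorem}

No dyadic density has this property for all $k$: a union of $a$ parallel flats of codimension $j$ has density $a/2^j$ and meets every $(j+1)$-flat in an even number of points.

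The lower bound of Theorem \ref{thm:main} comes from our second result, which settles Problem \ref{prob} up to a constant factor for every $r\ge3$.

\begin{theorem}\label{thm:hyper}
For every fixed $r\ge3$, we have
$$\cNi_r(n)=\Theta\bigl(2^{n-\lambda_r(n)}\bigr)\qquad\text{and}\qquad\cNi^{\,u}_r(n)=\Theta\bigl(2^{n-\lambda_r(n)}\bigr).$$
Moreover, there is a constant $C=C(r)$ such that every positive integer $M\le2^{n-\lambda_r(n)-C}$ equals $i(H)$ for some $n$-vertex hypergraph $H$ of rank at most $r$.
\end{theorem}

The closest earlier upper bound that we know of is qualitative. Following work of Akmal and Williams \cite{AW}, Tantau \cite{Tan} proved that the satisfaction probabilities of CNF formulas of bounded width form a closed set, well-ordered by $>$. This implies $\cNi_r(n)=o(2^n)$.

The paper is organised as follows. Section 2 fixes notation and states the one external result that we use, a limit theorem from higher-order Fourier analysis. In Section 3 we prove Theorem \ref{thm:density} and Conjecture \ref{conj}. Section 4 gives the upper bound of Theorem \ref{thm:hyper}. In Section 5 we construct graphs whose number of independent sets lies in a prescribed residue class, and in Section 6 we combine such parts recursively to obtain the lower bound. Section 7 applies this to avoiders. We close by showing that the conjecture fails over fields of order at least $7$, and that $n$-vertex graphs have $2^{\Theta(n^2)}$ distinct independence polynomials, which addresses a further problem from \cite{KN2}.

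\section{Preliminaries, notation}

We write $\nn=\{0,1,2,\dots\}$, all logarithms are binary, and $f^{(t)}$ is the $t$-fold iterate of $f$. Edges of hypergraphs are nonempty, but they may be singletons. For $H=(V,E)$ we put $p(H)=i(H)/2^{|V|}$, the probability that a uniformly random set $W\subseteq V$ is independent. The hypergraph $H-v$ is obtained by deleting the vertex $v$ and all edges containing it.

\subsection{The Ackermann hierarchy}\label{sub:ack}

For $x\in\nn$ and $r\ge 2$, let
$$A_2(x)=2^x,\qquad A_{r+1}(x)=A_r^{(x)}(1),\qquad \lambda_r(n)=\min\{x\in\nn:A_r(x)\ge n\}.$$
Thus $A_3$ is the tower function, and $A_{r+1}(x+1)=A_r(A_{r+1}(x))$.

\begin{lemma}\label{lem:ack}
Let $r\ge2$ and $x,t\in\nn$.
\begin{enumerate}[label=(\alph*)]
\itemsep0em
\item $A_r(x)\ge2^x$ and $A_r(x+1)\ge2A_r(x)$.
\item $A_r^{(t)}(x)\le A_{r+1}(x+t)$.
\item If $x\ge4$, then $A_r(x)^4\le A_r(4x)$. If also $r\ge3$, then $A_r(x)^4\le A_r(x+1)$.
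\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (c) are clear for $r=2$. For $r\ge3$, induction on $r$ gives $A_r(x+1)\ge2^{A_r(x)}$, and we use $2^y\ge2y$ for $y\ge1$ and $2^y\ge y^4$ for $y\ge16$. For (b), apply $A_r^{(t)}$ to both sides of $x\le A_{r+1}(x)$.
\end{proof}

\subsection{Staircases}

For $0\ne x\in\ff_2^k$, let $\iota(x)$ be the least $i$ with $x_i=1$, and let $\iota(0)=k+1$.

\begin{definition}
The \textit{staircase} belonging to $\eps\in\{0,1\}^{k+1}$ is $P_\eps=\{x\in\ff_2^k:\eps_{\iota(x)}=1\}$.
\end{definition}

Since $|P_\eps|=\sum_{i=1}^k\eps_i2^{k-i}+\eps_{k+1}$, there is a staircase in $\ff_2^k$ of every size $0\le t\le2^k$.

\subsection{Limits of subsets of $\ff_2^n$}

We use the limit theorem of Hatami, Hatami and Hirst \cite[Theorem 3.5]{HHH}. Another version was proved, by different methods, by Candela, Gonz\'alez-S\'anchez and Szegedy \cite[Theorem 1.8]{CGS}. We need only the following part of it, in which $x_i\in\ff_2$ is identified with the integer $0$ or $1$.

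\begin{theorem}[\cite{HHH,CGS}]\label{thm:limit}
Let $k\ge1$ and $S_j\subseteq\ff_2^{n_j}$, where $n_j\to\infty$. Let $\varphi_j:\ff_2^k\to\ff_2^{n_j}$ be a uniformly random affine map. Then there are a compact abelian group $G$, a Borel function $\Gamma:G\to[0,1]$ and a closed subgroup $\mathcal C$ of the group of maps $\ff_2^k\to G$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\itemsep0em
\item There are open subgroups $G=G_0\supseteq G_1\supseteq\dots$ with $\bigcap_mG_m=\{0\}$, whose indices are powers of $2$.
\item $\mathcal C$ contains the map $x\mapsto g_0+x_1g_1+\dots+x_kg_k$ for all $g_0,\dots,g_k\in G$.
\item Along a subsequence, for every $P\subseteq\ff_2^k$, the probability that $\varphi_j^{-1}(S_j)=P$ tends to
$$d(P):=\int_{\mathcal C}\ \prod_{x\in P}\Gamma(c(x))\prod_{x\notin P}\bigl(1-\Gamma(c(x))\bigr)\,dc,$$
where $dc$ is the Haar probability measure of $\mathcal C$.
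\end{enumerate}
\end{theorem}

In \cite{HHH}, one takes $p=2$ and $d=\infty$, after passing to a convergent subsequence. There $G$ is a product containing countably many copies of $2^{-\ell}\zz/\zz$ for each pair of integers $1\le\ell\le D$, which gives (a). The group $\mathcal C$ of consistent tuples consists of the maps whose coordinates of type $(\ell,D)$ are non-classical polynomials of degree at most $D$. This gives (b), since $x\mapsto x_i/2^\ell$ has degree $\ell$.

Let $\mu$ be the Haar probability measure of $G$. As $\mathcal C$ contains the constant maps, $c(0)$ has distribution $\mu$ when $c\in\mathcal C$ is Haar random. Summing (c) over all $P$ containing $0$, we get
\begin{equation}\label{eq:dens}
|S_j|/2^{n_j}\longrightarrow\int_G\Gamma\,d\mu
\end{equation}
along the subsequence.

\section{Upper bound for avoiders}

The idea is the following. If the density of a limit object is not dyadic, then there is a point near which both the set and its complement are present at every scale. We use $k+1$ of these scales to build the $k+1$ steps of a staircase, choosing each step freely from the set or from its complement.

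\begin{lemma}\label{lem:stair}
In the setting of Theorem \ref{thm:limit}, suppose that $\int_G\Gamma\,d\mu$ is not a dyadic rational. Then $d(P_\eps)>0$ for every staircase $P_\eps\subseteq\ff_2^k$.
\end{lemma}
\begin{proof}
Let $B_1=\{\Gamma>0\}$ and $B_0=\{\Gamma<1\}$. Call a coset of $G_m$ \textit{mixed} if it meets both $B_0$ and $B_1$ in positive measure. On a coset that is not mixed, $\Gamma$ is almost everywhere $0$ or almost everywhere $1$. The index of $G_m$ is a power of $2$ and $\int\Gamma$ is not dyadic, so $G_m$ has a mixed coset for every $m$. The unions of the mixed cosets of $G_m$ therefore form a decreasing sequence of nonempty compact sets. Choose $z$ in their intersection. Then $z+G_m$ is mixed for every $m$.

Put $m_0=0$. For $i=1,\dots,k+1$ in turn, the set $B_{\eps_i}\cap(z+G_{m_{i-1}})$ has positive measure. By the Lebesgue density theorem (that is, martingale convergence along the coset partitions), there are $m_i>m_{i-1}$ and a coset $Z_i$ of $G_{m_i}$ such that
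\begin{equation}\label{eq:Z}
Z_i\subseteq z+G_{m_{i-1}}\qquad\text{and}\qquad\mu(Z_i\setminus B_{\eps_i})<2^{-k}\mu(Z_i).
\end{equation}

Let $\mathcal C'$ be the open subgroup of $\mathcal C$ consisting of the maps with all values in $G_{m_{k+1}}$. Choose $Y_i\in Z_i$ for $1\le i\le k+1$ and $R\in\mathcal C'$, uniformly and independently, and set
$$c(x)=Y_{k+1}+\sum_{j=1}^kx_j\,(Y_j-Y_{k+1})+R(x).$$
By Theorem \ref{thm:limit}(b), we have $c\in\mathcal C$. Given the $Y_i$, the map $c$ is uniform on a coset of the open subgroup $\mathcal C'$. Hence its distribution is absolutely continuous with respect to the Haar measure of $\mathcal C$.

Fix $x\in\ff_2^k$ and let $i=\iota(x)$. Then
$$c(x)-Y_i=\sum_{i<j\le k}x_j\,(Y_j-Y_{k+1})+R(x).$$
The right-hand side is independent of $Y_i$. It also lies in $G_{m_i}$, because $Y_j\in z+G_{m_i}$ for every $i<j\le k+1$ by \eqref{eq:Z}. So $c(x)$ is uniform on $Z_i$, and it lies outside $B_{\eps_i}$ with probability less than $2^{-k}$.

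By the union bound, with positive probability $c(x)\in B_{\eps_{\iota(x)}}$ for all $x\in\ff_2^k$. By absolute continuity, the maps with this property have positive Haar measure in $\mathcal C$. The integrand defining $d(P_\eps)$ is positive at each of them.
\end{proof}

\begin{proposition}\label{prop:stair}
Let $P\subseteq\ff_2^k$ be a staircase, and suppose that $\alpha\in[0,1]$ is not a dyadic rational. Then there are $\delta>0$ and $n_0$ such that whenever $n\ge n_0$ and $S\subseteq\ff_2^n$ satisfies $\bigl||S|/2^n-\alpha\bigr|<\delta$, at least a $\delta$-proportion of the injective affine maps $\varphi:\ff_2^k\to\ff_2^n$ have $\varphi^{-1}(S)=P$.
\end{proposition}
\begin{proof}
Otherwise there are sets $S_j\subseteq\ff_2^{n_j}$, with $n_j\to\infty$, whose densities tend to $\alpha$ and for which the proportion tends to $0$. A random affine map $\ff_2^k\to\ff_2^{n_j}$ is injective with probability $1-o(1)$. So Theorem \ref{thm:limit} and \eqref{eq:dens} give a limit object with $d(P)=0$ and $\int\Gamma=\alpha$, contradicting Lemma \ref{lem:stair}.
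\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The image of a uniformly random injective affine map is a uniformly random $k$-flat. Apply Proposition \ref{prop:stair} to a staircase of each size $t$, and take the least $\delta$ and the largest $n_0$.
\end{proof}

We deduce Conjecture \ref{conj} from a dichotomy. Call a class of subsets of the spaces $\ff_2^n$ \textit{hereditary} if it contains $\varphi^{-1}(S)$ whenever it contains $S$ and $\varphi$ is an injective affine map.

\begin{cor}\label{cor:dich}
Either a hereditary class contains all staircases, and hence subsets of $\ff_2^n$ of every size, or its members in $\ff_2^n$ have only $o(2^n)$ different sizes.
\end{cor}
\begin{proof}
Suppose that the class misses a staircase $P$, and let $\eta>0$. The dyadic rationals are countable, so there is a compact set $K\subseteq[0,1]$ of measure at least $1-\eta$ that contains none of them. By Proposition \ref{prop:stair}, each $\alpha\in K$ lies in an open interval which, for large $n$, does not contain the density of any member of the class in $\ff_2^n$. Finitely many of these intervals cover $K$. Together they contain at least $(1-\eta)2^n-O(1)$ of the numbers $m/2^n$ with $0\le m\le2^n$. So at most $\eta2^n+O(1)$ sizes occur.
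\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
The $[k,t]$-avoiders form a hereditary class, which misses every staircase of size $t$ in $\ff_2^k$. Apply Corollary \ref{cor:dich}.
\end{proof}

\section{Upper bound for hypergraphs}

Throughout this section $r\ge3$ is fixed, $H=(V,E)$ has rank at most $r$, and $W\subseteq V$ is uniformly random. We approximate $H$ by kernels of large sunflowers, an idea that also underlies \cite{AW,Tan}. To obtain the correct order of magnitude, we treat one-element kernels separately. Each of them halves $p(H)$, and this leads to a recursion for the measure of the set of possible values.

For $K\subseteq V$, let $\nu(K)$ be the largest number of pairwise disjoint nonempty sets $P\subseteq V\setminus K$ with $K\cup P\in E$. We call such sets \textit{petals}. Put $B=3\cdot2^r$.

\begin{lemma}\label{lem:sun}
Let $K\subseteq V$ and $s\ge1$.
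\begin{enumerate}[label=(\alph*)]
\itemsep0em
\item If $\nu(K)\ge Bs$, then $\Pr(K\subseteq W\text{ and $W$ is independent})\le2^{-4s}$.
\item If $\nu(K)<Bs$ and $K\notin E$, then there is a family of at most $rBs$ sets $K\cup\{v\}$ with $v\notin K$, each contained in an edge, such that every edge containing $K$ contains one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\nu(K)$ disjoint petals. In (a), $W$ must contain none of them, which has probability at most $(1-2^{-r})^{Bs}\le e^{-3s}\le2^{-4s}$. In (b), let $v$ run over the union of the petals. By maximality, every edge containing $K$ meets this union.
\end{proof}

Replacing $K$ by the family in (b) will be called \textit{branching} at $K$.

\begin{proposition}\label{prop:tri}
If the integer $L$ is large enough in terms of $r$, then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item $p(H)\le2^{-4L}$.
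\item $|p(H)-\frac12p(H-v)|\le2^{-4L}$ for some $v\in V$.
\item $|p(H)-a/2^s|\le2^{-3s}$ for some integers $a,s$ with $L\le s\le\frac13A_{r-1}(L^3)$ and $0\le a\le2^s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that (i) and (ii) fail. Note that $p(H)-\frac12p(H-v)$ is the probability that $W$ is independent and contains $v$. So by Lemma \ref{lem:sun}(a), we have $\nu(\emptyset)<BL$, and every vertex $v$ satisfies $\{v\}\notin E$ and $\nu(\{v\})<BL$. Branch at $\emptyset$, and then at each resulting singleton. This gives a family $\cK_0$ of at most $(rBL)^2$ pairs.

Let $b=1+r^2B$ and $s_i=2(rBL)^2b^i$. We define families $\cK_i$ such that every member of $\cK_i$ is contained in an edge, every edge contains a member of $\cK_i$, and $\sum_{K\in\cK_i}|K|\le s_i$. In step $i$, we look for $K\in\cK_i\setminus E$ with $\nu(K)<Bs_i$. If there is one, we branch at $K$ to obtain $\cK_{i+1}$. This adds at most $rBs_i$ sets of size at most $r$, so the three properties are preserved. If there is none, we stop.

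Suppose that we stop at $\cK=\cK_i$, and put $s=s_i\ge L$. The probability that $W$ contains no member of $\cK$ has the form $a/2^s$, since $|\bigcup\cK|\le s$. Every such $W$ is independent. On the other hand, if an independent set contains some $K\in\cK$, then $K\notin E$, so $\nu(K)\ge Bs$. Lemma \ref{lem:sun}(a) gives
$$0\le p(H)-a/2^s\le s2^{-4s}\le2^{-3s}.$$

It remains to bound the length of the process. The \textit{height} of $K$, and of a step branching at $K$, is $r-|K|$. Members of height $0$ are edges, so all steps have height between $1$ and $r-2$. Define increasing functions by
$$R_0(s)=bs,\qquad R_h(s)=R_{h-1}^{(s+1)}(s).$$
We claim that if $j\ge i$ and the steps $i,\dots,j-1$ are branchings of height at most $h$, then $s_{j+1}\le R_h(s_i)$. For $h=0$ we must have $j=i$, and the claim holds. Let $h\ge1$. The given steps create no set of height $h$, so at most $|\cK_i|\le s_i$ of them have height $h$. These split the remaining steps into at most $s_i+1$ runs, possibly empty, of steps of height at most $h-1$. Applying the induction hypothesis to each run in turn proves the claim. In particular, the process stops, and it does so with $s\le R_{r-2}(s_0)$.

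Finally, for each $h\ge1$ there is an integer $c_h=c_h(r)\ge1$ such that $R_h(s)\le A_{h+1}(c_hs)$ for all $s\ge1$. This is clear for $R_1(s)=b^{s+1}s$. If it holds for $h$ with $c=c_h$, then Lemma \ref{lem:ack}(a) gives
$$2c\,R_h(s)\le2^{cs}A_{h+1}(cs)\le A_{h+1}(2cs).$$
Iterating this and using Lemma \ref{lem:ack}(b), we get $R_{h+1}(s)\le A_{h+1}^{(s+1)}(2cs)\le A_{h+2}(2cs+s+1)$, so $c_{h+1}=2c+2$ works. As $s_0=O(L^2)$, we conclude that $3s\le A_{r-1}(c_{r-2}s_0+2)\le A_{r-1}(L^3)$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}, upper bound]
Let $X_L$ be the set of real numbers within distance $2^{-L}$ of $p(H)$ for some hypergraph $H$ of rank at most $r$, on any number of vertices. Let $f(L)\le3$ be its Lebesgue measure. Then $f$ is non-increasing. The open intervals of length $2^{-n}$ centred at different multiples of $2^{-n}$ are disjoint, so
\begin{equation}\label{eq:f}
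\cNi^{\,u}_r(n)\le\cNi_r(n)\le2^nf(n).
\end{equation}

Fix $L_0\ge6$ such that Proposition \ref{prop:tri} holds for all $L\ge L_0$. For such an $L$, put $L'=A_{r-1}(L^3)\ge4L$. Let $x$ be within $2^{-L'}$ of $p(H)$, and consider the three cases of the proposition.
\begin{itemize}
\itemsep0em
\item In case (i), $x$ lies in a fixed interval of length $3\cdot2^{-4L}$.
\item In case (ii), $|2x-p(H-v)|\le2^{2-4L}\le2^{-L}$, so $x\in\frac12X_L$.
\item In case (iii), $|x-a/2^s|\le2^{1-3s}$. All such $x$ lie in a set of measure at most $\sum_{s\ge L}(2^s+1)2^{2-3s}\le2^{4-2L}$.
\end{itemize}
Altogether,
$$f(L')\le\tfrac12f(L)+2^{-L}.$$
Define $L_{j+1}=A_{r-1}(L_j^3)$. Since $L_j\ge2j+2$, we obtain $2^jf(L_j)\le3+\sum_{i\ge0}2^{i+1-L_i}\le4$. By Lemma \ref{lem:ack}(c), we have $L_{j+1}^4\le A_{r-1}(L_j^4)$, so $L_j\le A_r(j+L_0^4)$ by Lemma \ref{lem:ack}(b). For large $n$, take $j=\lambda_r(n)-1-L_0^4$. Then $L_j<n$, so $f(n)\le4\cdot2^{-j}=O(2^{-\lambda_r(n)})$, and we are done by \eqref{eq:f}.
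\end{proof}

\section{Construction: main part}

Our recursion starts from graphs whose number of independent sets lies in a prescribed residue class. The construction in this section is that of Neve, Pokrovskiy and Shapiro \cite{NPS}, in complemented form, and it is close in spirit to the partial joins of \cite{KN2}. We include a proof because we need a congruence, which is not part of the statement of their theorem.

\begin{lemma}[cf.\ \cite{NPS}]\label{lem:gadget}
Let $d\ge1$ and $\ell=2^d$. There is a graph on a vertex set $X\sqcup Y$, with $X$ independent, $|X|\le(d+2)\ell$ and $|Y|=2d$, in which the number of independent sets meeting $Y$ has any prescribed residue modulo $2^\ell$.
\end{lemma}
\begin{proof}
Let $Y$ consist of $d$ disjoint edges $y_{j,0}y_{j,1}$, where $0\le j<d$. Write $a_j$ for the binary digits of $a=\sum_ja_j2^j$, and choose any $J\subseteq\{0,\dots,\ell-1\}$. The set $X$ consists of
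\begin{itemize}
\itemsep0em
\item for each $j$, $\ell$ vertices joined to both $y_{j,0}$ and $y_{j,1}$;
\item for each $j$, $2^j$ vertices joined to $y_{j,0}$;
\item for each $a\in J$, one vertex joined to $y_{j,1-a_j}$ for all $j$.
\end{itemize}
A nonempty independent set $T\subseteq Y$ is the trace on $Y$ of exactly $2^{e(T)}$ independent sets, where $e(T)$ is the number of vertices of $X$ with no neighbour in $T$. If $T$ misses one of the $d$ edges, then $e(T)\ge\ell$. Otherwise $T=\{y_{j,a_j}:0\le j<d\}$ for a unique $0\le a<\ell$. In this case $e(T)=a+1$ if $a\in J$, and $e(T)=a$ if not. So the total is congruent to $2^\ell-1+\sum_{a\in J}2^a$, which runs over all residues as $J$ varies.
\end{proof}

\begin{proposition}[cf.\ \cite{NPS}]\label{prop:graph}
For $L\ge2$, every residue class modulo $2^L$ contains $i(G)$ for some graph $G$ with $L+O(\log^3L)$ vertices.
\end{proposition}
\begin{proof}
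Fix a target $M$, and start with an edgeless graph on a set $U$ of $L$ vertices. We add vertices in rounds, always joining the new vertices to all those added in earlier rounds. Suppose that the current graph satisfies $i(G)\equiv M\pmod{2^a}$, where initially $a=0$, and put $D=L-a$.

If $D\ge6$, let $d\ge1$ be maximal with $(d+2)2^d\le D$. Insert a graph from Lemma \ref{lem:gadget}, with $X\subseteq U$ and with $Y$ consisting of new vertices. Join $Y$ completely to all but $a$ vertices of $U\setminus X$. Then $i(G)$ increases by $2^a$ times the number in Lemma \ref{lem:gadget}, so we can achieve $i(G)\equiv M\pmod{2^{a+2^d}}$. By maximality, $2^d>D/(2\log L+6)$. Hence we reach $D\le5$ after $O(\log^2L)$ rounds, each of which adds $O(\log L)$ vertices.

Each of the remaining digits can be corrected with a single vertex, since a new vertex joined to all but $a$ vertices of $U$ increases $i(G)$ by $2^a$.
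\end{proof}

\section{Construction: combination of multiple parts}

By raising the rank by one, we can add up the counts of several hypergraphs, at the price of one vertex for each summand.

\begin{lemma}\label{lem:sum}
Let $r\ge2$, and let $H_1,\dots,H_N$ be hypergraphs of rank at most $r-1$ on the same $L$ vertices. Then there is a hypergraph $H$ of rank at most $r$ on $L+N$ vertices with
$$i(H)=2^L+i(H_1)+\dots+i(H_N).$$
\end{lemma}
\begin{proof}
Add vertices $w_1,\dots,w_N$. The edges of $H$ are all pairs $w_jw_{j'}$, and the sets $e\cup\{w_j\}$ for $e\in E(H_j)$. There are $2^L$ independent sets containing no new vertex, and $i(H_j)$ containing $w_j$. None contains two new vertices.
\end{proof}

\begin{observation}\label{obs:pad}
If $H$ has at most $L-a$ vertices, then there is an $L$-vertex hypergraph with exactly $2^ai(H)$ independent sets, whose additional edges are singletons. Indeed, add $a$ isolated vertices, and let each further vertex form an edge. In particular, each $2^a$ with $0\le a\le L$ is attained in rank at most $1$.
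\end{observation}

We prove the following statement by induction on $r\ge2$.
\begin{quote}
$(\mathrm P_r)$ If $x$ is large enough and $1\le\ell\le A_r(x)^4$, then every residue class modulo $2^\ell$ contains $i(H)$ for some $H$ of rank at most $r$ with at most $\ell+x^4$ vertices.
\end{quote}
Proposition \ref{prop:graph} gives $(\mathrm P_2)$, since $\ell\le2^{4x}$ implies $\log^3\ell=O(x^3)$.

\begin{proposition}\label{prop:step}
Let $r\ge3$, and assume $(\mathrm P_{r-1})$. Then there is an integer $C=C(r)$ such that for all $m\in\nn$, every positive integer $M\le2^m$ equals $i(H)$ for some $H$ of rank at most $r$ with at most $m+\lambda_r(m)+C$ vertices. Moreover, $(\mathrm P_r)$ holds.
\end{proposition}
\begin{proof}
Choose $j_0\ge1$ such that $(\mathrm P_{r-1})$ holds for all $x\ge A_r(j_0)$. Put $D_j=A_r(j)^4+j$ and $L=\lfloor\log M\rfloor-1$, so that
$$2^L\le M-2^L<3\cdot2^L.$$
If $L\le D_{j_0}$, then $M$ is bounded, and we take the complete graph on $M-1$ vertices. Otherwise let $J\ge j_0$ be maximal with $D_J<L$. Note that $J<\lambda_r(L)$.

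We cut the binary digits into blocks. Let $a_j=L-D_j$ for $j_0\le j\le J$, and let $a_{J+1}=0$. The $j$-th block has length $\ell_j=a_j-a_{j+1}$, where
\begin{equation}\label{eq:len}
1\le\ell_j\le D_{j+1}-D_j\le A_r(j+1)^4=A_{r-1}(A_r(j))^4.
\end{equation}
For $j=J,J-1,\dots,j_0$, we construct $L$-vertex hypergraphs $H_j$ of rank at most $r-1$, such that $i(H_j)\le2^{L-j}$ and
$$M_j:=M-2^L-\sum_{h=j}^Ji(H_h)\quad\text{is divisible by }2^{a_j}.$$
The number $M_{J+1}=M-2^L$ is trivially divisible by $2^{a_{J+1}}$. Given $M_{j+1}$, use \eqref{eq:len} to apply $(\mathrm P_{r-1})$ with $x=A_r(j)$. We get a hypergraph $H_j'$ with at most $\ell_j+A_r(j)^4$ vertices and
$$i(H'_j)\equiv M_{j+1}/2^{a_{j+1}}\pmod{2^{\ell_j}}.$$
Since $a_{j+1}+\ell_j+A_r(j)^4=L-j$, Observation \ref{obs:pad} yields an $L$-vertex hypergraph $H_j$ with $i(H_j)=2^{a_{j+1}}i(H'_j)\le2^{L-j}$, as required.

We have $\sum_ji(H_j)\le2^L$, so $0\le M_{j_0}<3\cdot2^L$. As $M_{j_0}$ is divisible by $2^{L-D_{j_0}}$, it is a sum of at most $D_{j_0}+2$ powers $2^a$ with $0\le a\le L$. Realise each of these by Observation \ref{obs:pad}, and combine them with the $H_j$ using Lemma \ref{lem:sum}. The result has exactly $M$ independent sets, rank at most $r$, and at most $L+J+D_{j_0}+2$ vertices. This proves the first assertion.

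For $(\mathrm P_r)$, let $x\ge4$ and $\ell\le A_r(x)^4$. Then $\lambda_r(\ell)\le x+1$ by Lemma \ref{lem:ack}(c). Every residue class modulo $2^\ell$ has a representative $1\le M\le2^\ell$, and $x+1+C\le x^4$ for large $x$.
\end{proof}

To pass to uniform hypergraphs, we have to compensate for the fact that all small sets become independent.

\begin{lemma}\label{lem:unif}
Let $r\ge3$ and $q=r^r$. Then $\cNi^{\,u}_r(n+q)\ge\cNi_r(n)$ for all large $n$.
\end{lemma}
\begin{proof}
Let $H=(V,E)$ have $n$ vertices and rank at most $r$. Partition $V$ into almost equal classes $V_1,\dots,V_{r-1}$, and add a class $Q$ of $q$ new vertices. Let $Y=\sum_{j<r}\binom{n+q}{j}$. For large $n$, the $r$ classes have at least $q\lfloor n/(r-1)\rfloor^{r-1}\ge Y$ transversals. So we can choose a family $\cR$ of transversals whose size is the number of independent sets of $H$ with fewer than $r$ elements. Let the edges of $H'$ be all $r$-subsets of $V\cup Q$, except for the members of $\cR$ and the independent $r$-sets of $H$.

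All $Y$ sets of size less than $r$ are independent in $H'$. A subset of $V$ of size at least $r$ is independent in $H'$ if and only if it is independent in $H$. An $r$-set meeting $Q$ is independent if and only if it belongs to $\cR$. Finally, a larger set containing some $u\in Q$ has two vertices in the same class. As $r\ge3$, these two and $u$ lie in one of its $r$-subsets, which is an edge. Hence $i(H')=Y+i(H)$, where $Y$ does not depend on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}, lower bound]
By induction, the conclusion of Proposition \ref{prop:step} holds for every $r\ge3$. Apply it with $m=n-\lambda_r(n)-C$; there is nothing to prove if $m<0$. Since $m+\lambda_r(m)+C\le n$, Observation \ref{obs:pad} shows that every positive integer $M\le2^m$ is attained on exactly $n$ vertices. The uniform case follows from Lemma \ref{lem:unif}.
\end{proof}

\section{Application to $[k,t]$-avoiders}

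We use the construction of Kov\'acs \cite{Kov}, which was given there for $t=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
Complementation exchanges $[k,t]$-avoiders and $[k,2^k-t]$-avoiders, so we may assume that $0<t<2^{k-r}$. For a hypergraph $H$ of rank at most $r$ on $\{1,\dots,n\}$, let
$$S_H=\bigcup_{e\in E(H)}\{x\in\ff_2^n:x_v=1\text{ for all }v\in e\}.$$
Then $|S_H|=2^n-i(H)$. As $S_H$ is a union of flats of codimension at most $r$, every $k$-flat that meets it does so in at least $2^{k-r}$ points. So $S_H$ is a $[k,t]$-avoider, and $\cNa(n;k,t)\ge\cNi_r(n)$. Now apply Theorem \ref{thm:hyper}.
\end{proof}

Taking $t=1$, $r=k-1$ and $n=A_{k-1}(x)$, we obtain a lower bound on how long one must wait for Conjecture \ref{conj} to take effect.

\begin{cor}
Let $n_0(k,x)$ be the least integer such that $\cNa(n;k,1)\le2^{n-x}$ for all $n\ge n_0(k,x)$. For every $k\ge4$ there is a constant $C_k$ such that $n_0(k,x)\ge A_{k-1}(x-C_k)$ for all $x\ge C_k$.
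\end{cor}

Every primitive recursive function of $(k,x)$ is eventually dominated by $A_R(k+x)$ for some fixed $R$. Hence no such function bounds $n_0(k,x)$.

\section{Concluding remarks}

Our proof of Conjecture \ref{conj} uses compactness and gives no explicit upper bound. It is natural to ask whether the lower bound of Theorem \ref{thm:main} has the right shape.

\begin{problem}
Is there, for every $k$, an $R$ such that $\cNa(n;k,t)=O(2^{n-\lambda_R(n)})$ for all $t$? Can one take $R=k-1$ when $t=1$ and $k\ge4$?
\end{problem}

The avoidance problem makes sense over any finite field, but the conjecture does not extend to all of them.

\begin{proposition}
Let $q\ge7$ be a prime power and $n\ge3$. The subsets of $\ff_q^n$ that meet no line in exactly $4$ points attain at least $q^{n-2}$ different sizes.
\end{proposition}
\begin{proof}
For $1\le i\le n-2$, let $B_i$ be any proper subset of the parabola $\{(y,y^2):y\in\ff_q\}$. Let $S$ consist of the points $x$ whose first nonzero coordinate $x_i$ satisfies $i\le n-2$ and $(x_{i+1}/x_i,\,x_{i+2}/x_i)\in B_i$. Then $|S|=(q-1)\sum_i|B_i|q^{n-2-i}$, which takes $q^{n-2}$ values.

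Given a line, let $x_i$ be the first coordinate that is not identically zero on it. If $i>n-2$, the line misses $S$. Otherwise $x_i$ vanishes on at most one of its points. On the other points, the map $x\mapsto(x_{i+1}/x_i,\,x_{i+2}/x_i)$ is either constant or an injection into a line of $\ff_q^2$. No three points of the parabola are collinear, so the given line meets $S$ in at most $3$ or at least $q-1$ points.
\end{proof}

We do not know what happens for $q\in\{3,4,5\}$ and general $(k,t)$.

Finally, Kov\'acs and Nagy \cite{KN2} asked for the number of distinct independence polynomials $I_G(x)=\sum_{W}x^{|W|}$ of $n$-vertex graphs, where $W$ runs over the independent sets of $G$. They derived an exponential lower bound from the values $I_G(1)$. A short construction gives the answer up to the constant in the exponent.

\begin{proposition}
For $n\ge2$, the number of distinct independence polynomials of $n$-vertex graphs is at least $2^{(n-2)^2/24}$ and at most $2^{n(n-1)/2}$.
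\end{proposition}
\begin{proof}
The upper bound is the number of labelled graphs. For the lower bound, let $a=\lfloor(n-2)/4\rfloor$ and $b=\lfloor(n-2)/6\rfloor$. Take vertices $u_1,\dots,u_a$, disjoint edges $e_1,\dots,e_b$, and two cliques $\{v_0,\dots,v_a\}$ and $\{w_0,\dots,w_b\}$. Join $v_j$ to every $u_i$ with $i>j$, and join $w_k$ to both ends of every $e_i$ with $i>k$. For an arbitrary set $J$ of index pairs, join $v_j$ to $w_k$ exactly when $(j,k)\notin J$. This graph has $2a+3b+2\le n$ vertices, and its independence polynomial is
$$F(x)+x^2\sum_{(j,k)\in J}(1+x)^j(1+2x)^k,$$
where $F$ does not depend on $J$. If $J\ne J'$, let $D$ be the largest value of $j+k$ on their symmetric difference. The coefficient of $x^{D+2}$ in the difference of the two polynomials is a nonempty signed sum of distinct powers of $2$, so it is nonzero. Thus we get $2^{(a+1)(b+1)}\ge2^{(n-2)^2/24}$ polynomials, which remain distinct after adding isolated vertices.
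\end{proof}

It would be interesting to determine the correct constant.

\end{document}
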